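\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Concentration of Haar measures]{Concentration of Haar measures: a short proof, without conjugation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60E15, 28C10, 60B15, 60B20}
\keywords{Concentration of measure, Haar measure, random walk, mixing time, Green function}

\begin{abstract}
Chatterjee proved that a symmetric, conjugation invariant random walk on a compact group yields Gaussian concentration for the Haar measure, on a scale set by the mixing time. We give a short proof with the same constants. It applies the Cauchy--Schwarz inequality to the potential of a level set, and uses neither a coupling nor a moment generating function. Conjugation invariance turns out to be unnecessary.
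\end{abstract}
\maketitle

\section{Introduction and results}\label{intro}
Concentration for the invariant measure of a Markov chain is usually deduced from a functional inequality or a contraction estimate; see Ledoux \cite{ledoux}. Chatterjee \cite{chatterjee07} showed that on a compact group a bound on the total variation mixing time is enough, provided that the walk is symmetric and conjugation invariant. His proof has two main parts. The first is a coupling, which uses the invariance to control the increments of a function along the whole evolution. The second is a differential inequality for the moment generating function.

Here we show that both parts can be left out. A single application of the Cauchy--Schwarz inequality (Lemma \ref{cs}) gives the variance bound and the tail bound, and it does so for every symmetric walk.

We first recall the random matrix example of \cite{chatterjee07} (Theorem \ref{free}). The main result (Theorem \ref{main}), an outline of the argument and a discussion of earlier work complete this section. Section \ref{proofs} contains the proofs.

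\subsection{A random matrix example}
For an $n\times n$ hermitian matrix $H$, let $F_H(x)$ be the proportion of its eigenvalues that are at most $x$. This is a discontinuous function of $H$, so inequalities for Lipschitz functions do not apply to it directly.

\begin{thm}[Chatterjee \cite{chatterjee07}]\label{free}
There is a universal constant $\kappa$ with the following property. Let $n\ge 2$, let $M,N$ be $n\times n$ hermitian matrices, and let $H=UMU^*+VNV^*$, where $U,V$ are independent Haar unitary matrices. Then for all $x\in\rr$ and $t\ge0$ we have $\var(F_H(x))\le\kappa n^{-1}\log n$ and
\[
\pp\{|F_H(x)-\ee F_H(x)|\ge t\}\le 2\exp\biggl(-\frac{nt^2}{2\kappa\log n}\biggr).
\]
\end{thm}

\subsection{The main result}
Let $G$ be a compact group and let $X$ have the normalized Haar law $\mu$. Let $Y$ be a random element of $G$, independent of $X$, such that $Y^{-1}$ has the same law as $Y$. As in \cite{chatterjee07}, products of random elements are understood to be measurable, which is automatic when $G$ is metrizable. Write $\nu_k$ for the law of a product of $k$ independent copies of $Y$, and put
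\[
d_k:=\sup_{S\text{ Borel}}|\nu_k(S)-\mu(S)|,\qquad \tau:=1+\sum_{k=1}^\infty\min\{1,2d_k\}.
\]
The number $\tau$ is our measure of the mixing time. For $f:G\to\rr$ let
\[
\|f\|_\infty:=\sup_{x\in G}|f(x)|,\qquad \|f\|_Y:=\sup_{x\in G}\bigl[\ee(f(x)-f(Yx))^2\bigr]^{1/2}.
\]

\begin{thm}\label{main}
Let $f:G\to\rr$ be bounded and measurable, with $\ee f(X)=0$. Suppose that $\tau<\infty$, and let $C$ be any positive number with $C\ge\tau\|f\|_Y^2$. Then
\[
\var(f(X))\le C/2\quad\text{and}\quad \pp\{|f(X)|\ge t\}\le 2e^{-t^2/C}\ \text{ for all }t\ge0.
\]
In particular, if $a,b,A,B$ are positive numbers such that $d_k\le ae^{-bk}$ for all $k\ge1$, $\|f\|_\infty\le A$ and $\|f\|_Y\le B$, then one may take
\begin{equation}\label{const}
C=\frac{B^2}{b}\biggl[\biggl(\log\frac{4aA}{B}\biggr)^{+}+\frac{b}{1-e^{-b}}\biggr].
\end{equation}
\end{thm}

The last assertion is the main theorem of \cite{chatterjee07}, where it is assumed in addition that $xYx^{-1}$ has the law of $Y$ for every $x\in G$. The first assertion also shows that $\|f\|_\infty$ need not enter the bound.

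\subsection{Outline of the proofs}
Let $P$ be the transition operator of the walk. In \cite{chatterjee07} one solves the Poisson equation with data $f$, and must then bound the increments of the solution. That is the purpose of the coupling. We instead solve
\[
v-Pv=h-\ee h(X),
\]
where $h$ is the normalized indicator of the set $S=\{f\ge t\}$. All we need to know about this solution is its size, $\ee|v(X)|\le\tau$, and that comes straight from the definition of $\tau$.

Now test the equation against $f$ and against $\ell=\sgn(v)\log(1+|v|/\tau)$. The Cauchy--Schwarz inequality gives
\[
t^2\le\cov(h,f)^2\le C\cov(h,\ell).
\]
Since $\ee e^{|\ell(X)|}\le2$, the average of $\ell$ over $S$ is at most about $\log(1/\mu(S))$. This is the Gaussian tail. The same inequality, with $h=f$ and with $v$ in place of $\ell$, is the variance bound.

\subsection{Discussion of existing literature}
The original argument also appears in Chatterjee's thesis \cite[Theorem 4.6]{thesis}. Paulin, Mackey and Tropp \cite[Corollary 7.1]{pmt} extended it to matrix-valued functions, again with a coupling. For general chains, Luczak \cite{luczak}, Ollivier \cite{ollivier} and Paulin \cite{paulin} obtain concentration from contraction estimates in one or several steps. From \cite{chatterjee07} we keep the exchangeable pair, the use of a series to solve a Poisson equation, and the geometric sum behind \eqref{const}. The deduction of Theorem \ref{free} is also his. His method bounds the moment generating function along the way, which ours does not.

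The other ingredients have well-known ancestors. Proving concentration by transporting the measure conditioned on a set is Marton's idea \cite{marton}. Testing an equation against the logarithm of its solution is familiar from Moser \cite{moser}. Lemma \ref{cs} is a static relative of the estimate of transport by entropy production due to Otto and Villani \cite{ov}; see Erbar and Maas \cite{em} for the discrete setting. Finally, Varopoulos \cite{varopoulos} and Carne \cite{carne} showed that reversibility alone gives Gaussian bounds on the displacement of a chain. Their bounds concern steps of bounded length, whereas $\|f\|_Y$ controls only a mean square. We are not aware of an earlier proof of Theorem \ref{main} along the present lines.

\section{Proofs}\label{proofs}
\subsection{Proof of Theorem \ref{main}}
All functions on $G$ below are bounded and measurable. Their means, covariances and norms $\|\cdot\|_r$ are taken with respect to $\mu$. Write
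\[
Pg(x):=\ee g(Yx),\qquad \Delta g:=g(X)-g(YX).
\]
The element $YX$ is Haar distributed and independent of $Y$, and $Y$ is symmetric. So $(YX,Y^{-1})$ has the law of $(X,Y)$, and the pair $(X,YX)$ is exchangeable. Hence, for any $v$ and $g$,
\begin{equation}\label{parts}
\tfrac12\ee(\Delta v\,\Delta g)=\ee(g(X)\Delta v)=\ee\bigl(g\,(v-Pv)\bigr).
\end{equation}

\begin{lmm}\label{green}
For every $h$ there is a function $v$ such that $\|v\|_r\le\tau\|h\|_r$ for $r=1,2$, and
\begin{equation}\label{cov}
\cov(h,g)=\tfrac12\ee(\Delta v\,\Delta g)\quad\text{for all }g.
\end{equation}
\end{lmm}
\begin{proof}
For $k\ge1$ let $\rho_k=\nu_k-\mu$ if $2d_k<1$, and $\rho_k=\nu_k$ otherwise. The signed measure $\rho_k$ has total variation norm $\min\{1,2d_k\}$. Put
\[
v(x):=h(x)+\sum_{k=1}^\infty\int h(zx)\,\rho_k(dz).
\]
The series converges uniformly. Translations preserve $\|\cdot\|_r$, so Minkowski's inequality gives $\|v\|_r\le\tau\|h\|_r$. The $k$th term is $P^kh$ up to an additive constant, so $v-Pv$ telescopes to $h-\lim_kP^kh=h-\ee h$. Now apply \eqref{parts}.
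\end{proof}

\begin{lmm}\label{cs}
Let $h$ and $v$ satisfy \eqref{cov}. Let $w:\rr\to(0,\infty)$ be convex, and put $\varphi(s)=\int_0^s du/w(u)$. Then
\[
\cov(h,f)^2\le\tfrac12\|f\|_Y^2\;\ee w(v)\;\cov(h,\varphi(v)).
\]
\end{lmm}
\begin{proof}
For $r<s$, convexity of $w$ gives
\[
(s-r)^2\le\int_r^s w\int_r^s\frac1w\le\frac{w(r)+w(s)}{2}\,(s-r)(\varphi(s)-\varphi(r)).
\]
Thus $(\Delta v)^2\le W\,\Delta v\,\Delta\varphi(v)$, where $W$ is the average of $w(v(X))$ and $w(v(YX))$. By the Cauchy--Schwarz inequality,
\[
\bigl(\tfrac12\ee(\Delta v\,\Delta f)\bigr)^2\le\tfrac12\ee\bigl(W(\Delta f)^2\bigr)\cdot\tfrac12\ee\bigl(\Delta v\,\Delta\varphi(v)\bigr).
\]
By \eqref{cov}, the left side is $\cov(h,f)^2$ and the last factor is $\cov(h,\varphi(v))$. By exchangeability, $\ee(W(\Delta f)^2)=\ee\bigl(w(v(X))(\Delta f)^2\bigr)\le\|f\|_Y^2\,\ee w(v)$.
\end{proof}

\noindent\emph{The variance.} Apply the two lemmas with $h=f$ and $w=1$:
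\[
\|f\|_2^4\le\tfrac12\|f\|_Y^2\,\ee(fv)\le\tfrac12\tau\|f\|_Y^2\,\|f\|_2^2.
\]
Hence $\var(f)\le C/2$.

\medskip
\noindent\emph{The tail.} We may assume that $t>0$ and $q:=\mu\{|f|\ge t\}>0$. After replacing $f$ by $-f$ if necessary, the set $S=\{f\ge t\}$ has measure $p\ge q/2$. Also $p<1$, because $\ee f=0$. Apply the two lemmas with $h=1_S/p$ and $w(s)=\tau+|s|$. Then $\cov(h,f)\ge t$, $\ee w(v)\le2\tau$, and $\ell:=\varphi(v)=\sgn(v)\log(1+|v|/\tau)$. Therefore
\[
t^2\le C\cov(h,\ell)=C(1-p)(\alpha-\beta),
\]
where $\alpha$ and $\beta$ are the averages of $\ell$ over $S$ and over its complement. By the arithmetic--geometric mean inequality and Jensen's inequality,
\[
2\sqrt{p(1-p)e^{\alpha-\beta}}\le pe^{\alpha}+(1-p)e^{-\beta}\le\ee e^{|\ell|}=1+\|v\|_1/\tau\le2.
\]
It follows that
\begin{equation}\label{tail}
\frac{t^2}{C}\le(1-p)\log\frac1p+(1-p)\log\frac1{1-p}.
\end{equation}
If $p\le1/2$, the second term is at most $p\log(1/p)$, since the chord slope $(-\log x)/(1-x)$ decreases on $(0,1)$. The sum is then at most $\log(1/p)$. If $p\ge1/2$, the first term is at most $p\log(1/p)$, and the sum is at most the binary entropy of $p$, hence at most $\log2$. In both cases $t^2/C\le\log(2/q)$, that is, $q\le2e^{-t^2/C}$.

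\medskip
\noindent\emph{The constant \eqref{const}.} Put $\lambda=e^{-b}$ and $b^{-1}(\log(4aA/B))^+=j+r$, where $j\ge0$ is an integer and $0\le r<1$. Since $\|f\|_Y\le\min\{B,2A\}$, we have $2d_k\|f\|_Y^2\le4aAB\lambda^k\le B^2\lambda^{k-j-r}$ for $k\ge1$. Use this for $k>j$, and bound each of the first $j+1$ terms of $\tau$ by $1$. As $\lambda^{1-r}\le r+(1-r)\lambda$, we get
\[
\tau\|f\|_Y^2\le B^2\biggl(j+1+\frac{\lambda^{1-r}}{1-\lambda}\biggr)\le B^2\biggl(j+r+\frac1{1-\lambda}\biggr).
\]
The right side is \eqref{const}, and the proof is complete.\qed

\subsection{Proof of Theorem \ref{free}}
Since $0\le F_H\le1$, the cases $n<16$ are covered by taking $\kappa$ large. Let $n\ge16$ and let $G$ be the unitary group of order $n$. Conjugating by $V$, we may replace $H$ by $XMX^*+N$. Define $f(X)=F_H(x)-\ee F_H(x)$.

Take $Y=I-(1-e^{i\theta})uu^*$, where $u$ is uniform on the unit sphere of $\cc^n$ and $\theta$ is independent of $u$, with density proportional to $\sin^{n-1}(\theta/2)$ on $[0,2\pi)$. The law of $Y$ is symmetric. Porod's theorem \cite{porod}, in the form quoted in \cite{chatterjee07}, provides universal constants $c_0$ and $c_1,c_2>0$ such that
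\[
d_k\le c_1n^{c_2/2}e^{-c_2k/n}\quad\text{whenever } n\ge16\text{ and } k\ge\tfrac12n\log n+c_0n.
\]
Summing over $k$ gives $\tau\le c\,n\log n$ for a universal constant $c$.

For any hermitian $Z$, the matrix $YZY^*-Z=(Y-I)ZY^*+Z(Y-I)^*$ has rank at most $2$. The interlacing inequality $\|F_H-F_{H'}\|_\infty\le n^{-1}\operatorname{rank}(H-H')$ for hermitian matrices \cite[Lemma 2.2]{bai} therefore gives $\|f\|_Y\le2/n$. Theorem \ref{main} now applies with $C=2\kappa n^{-1}\log n$ for any $\kappa\ge2c$.\qed

\end{document}
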